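\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf A short proof of global existence for the Groma--Balogh system of dislocation densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the global existence theorem of Cannone, El Hajj, Monneau and Ribaud for the two-dimensional Groma--Balogh model. In this model each slip line carries a fixed amount of dislocations. Because of this, the bilinear term can be controlled by a one-dimensional inequality, which replaces the Trudinger inequality and the Orlicz space compactness of the earlier proofs. Approximate solutions come from a globally Lipschitz differential equation, without viscosity or smoothing of the data. The solutions obtained are continuous in time with values in $L^2_{loc}$ and satisfy an energy equality.
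\end{abstract}

\noindent{\small{\bf AMS Classification:} 35L45, 35Q74, 35D30, 74H20.}

\noindent{\small{\bf Key words:} dislocation densities, non-local transport equations, global weak solutions, entropy, characteristics.}

\section{Introduction}

\subsection{Presentation of the model}

Plastic deformation in a crystal is carried by line defects called dislocations. Groma and Balogh \cite{GB} proposed a continuum model for two families of parallel edge dislocations, with Burgers vectors $\pm\vec b$, where $\vec b=(1,0)$. In a cross-section, the dislocations glide along the \emph{slip lines} $\{x_2=\mathrm{const}\}$, and the shear stress drives the two families in opposite directions. In the periodic setting of \cite[Section 2]{CEMR}, the plastic deformations $\rho^\pm(x,t)$ solve
\begin{equation}\tag{P}\label{P}
\partial_t\rho^\pm=\mp u\,\partial_1\rho^\pm,\qquad u=R_1^2R_2^2(\rho^+-\rho^-),
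\end{equation}
with the initial condition
\begin{equation}\tag{IC}\label{IC}
\rho^\pm(\cdot,0)=\rho_0^\pm .
\end{equation}
Here $\partial_1=\partial/\partial x_1$, and $\partial_1\rho^\pm\ge0$ are the dislocation densities. The functions $\rho^\pm-Lx_1$ are $\Z^2$-periodic, for a given $L>0$.

\begin{defi}{\bf (Periodic Riesz transforms)}
Let $\T=\R/\Z$ and $c_k(f)=\int_{\T^2}f(x)e^{-2\pi ik\cdot x}dx$ for $k\in\Z^2$. For $j=1,2$, the operator $R_j$ is given by $c_0(R_jf)=0$ and $c_k(R_jf)=\frac{k_j}{|k|}c_k(f)$ for $k\ne0$.
\end{defi}

\subsection{Main result}

\begin{defi}{\bf (Entropy and the space $L\log L$)}
The entropy of a function $\mu\ge0$ on $\T^2$ is $S(\mu)=\int_{\T^2}\mu\ln\mu$, with $0\ln 0=0$. The space $L\log L(\T^2)$ consists of the functions $f$ such that $|f|\ln(e+|f|)$ is integrable, and
$$\|f\|_{L\log L}=\inf\Big\{\lambda>0:\ \int_{\T^2}\frac{|f|}{\lambda}\ln\Big(e+\frac{|f|}{\lambda}\Big)\le1\Big\}.$$
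\end{defi}

\noindent The two notions are related by the elementary inequalities
\begin{equation}\label{elem}
-1/e\le s\ln s\le s\ln(e+s)\le s\ln s+e\qquad(s\ge0).
\end{equation}

\begin{theo}\label{main}{\bf (Global existence)}
Let $L>0$, and let $\rho_0^\pm\in L^2_{loc}(\R^2)$ satisfy
\begin{enumerate}
\item[(H1)] $\rho_0^\pm(x_1+1,x_2)=\rho_0^\pm(x_1,x_2)+L$ a.e.,
\item[(H2)] $\rho_0^\pm(x_1,x_2+1)=\rho_0^\pm(x_1,x_2)$ a.e.,
\item[(H3)] $\partial_1\rho_0^\pm\ge0$ a.e.,
\item[(H4)] $\partial_1\rho_0^\pm\in L\log L(\T^2)$.
\end{enumerate}
Set $M=1+S(\partial_1\rho_0^+)+S(\partial_1\rho_0^-)$. Then \eqref{P}-\eqref{IC} has a solution
$$\rho^\pm\in C([0,\infty);L^2_{loc}(\R^2))$$
in the sense of $\D'(\R^2\times(0,\infty))$. For every $t\ge0$, the functions $\rho^\pm(\cdot,t)$ satisfy (H1)--(H4), with $\|\partial_1\rho^\pm(\cdot,t)\|_{L\log L}\le M+e$. Moreover,
\begin{enumerate}
\item[(P1)] $u=R_1^2R_2^2(\rho^+-\rho^-)\in L^2((0,\infty);W^{1,2}(\T^2))$,
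\item[(P2)] $u\,\partial_1\rho^\pm\in L^2((0,\infty);L^1(\T^2))$.
\end{enumerate}
\end{theo}

\begin{rem}{\bf (Relation with the original statement)}
Restricting to $[0,T)$ gives the theorem of Cannone, El Hajj, Monneau and Ribaud \cite[Theorem 1.4]{CEMR}. That theorem has the same hypotheses and asserts $\rho^\pm\in C([0,T);L^1_{loc})\cap L^\infty((0,T);L^2_{loc})$, (H1)--(H4) for a.e.\ $t$, and (P1) on $(0,T)$. By (P2), the bilinear term is an ordinary product of functions.
\end{rem}

\noindent The estimates that accompany the theorem in \cite{CEMR} also follow, with explicit constants.

\begin{pro}\label{extra}{\bf (Entropy, energy and bounds on the solution)}
For the solution constructed below, let $\theta^\pm=\partial_1\rho^\pm$, $\theta=\theta^+-\theta^-$ and $\rho=\rho^+-\rho^-$. For every $t\ge0$,
\begin{align}
\sum_\pm S(\theta^\pm(t))+\int_0^t\!\!\int_{\T^2}(R_1R_2\theta)^2&\le\sum_\pm S(\theta^\pm(0)),\label{entropy}\\
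\frac12\int_{\T^2}(R_1R_2\rho(t))^2+\int_0^t\!\!\int_{\T^2}u^2(\theta^++\theta^-)&=\frac12\int_{\T^2}(R_1R_2\rho(0))^2.\label{energy}
\end{align}
In addition, with time norms taken over $(0,\infty)$ and space norms over $\T^2$,
\begin{equation}\label{bounds}
\begin{aligned}
\|\rho^\pm(t)-\rho^\pm_0\|_{L^2}&\le L(1+\sqrt{Mt}),&\qquad \|\nabla u\|_{L^2L^2}&\le\sqrt M,\\
\|\partial_t\rho^\pm\|_{L^2L^1}&\le L\sqrt M,&\|R_1^2R_2^2\partial_t\rho\|_{L^2W^{-1,2}}&\le2L\sqrt M .
\end{aligned}
\end{equation}
\end{pro}

\noindent In \cite{CEMR}, the energy law \eqref{energy} is stated only formally, and as an inequality.

\subsection{Comments on the proof and related literature}

The entropy estimate is the discovery of \cite{CEMR}, as is the fact that it bounds $\nabla u$ in $L^2$. Both remain the basis of our argument, and we reprove them. The rest of the proof in \cite{CEMR} has two parts. First, a viscous system with mollified data is solved by means of heat kernel estimates, a fixed point, a bootstrap, the maximum principle and a continuation argument. Second, the bilinear term is defined and its limit is identified by means of the Trudinger embedding and its compactness, H\"older inequalities and duality in Orlicz spaces, and Simon's compactness lemma.

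The closest later work is that of Garroni, van Meurs, Peletier and Scardia \cite{GMPS}, who obtain existence for the densities as a by-product of a many-particle limit. They use no viscosity. Instead they regularize the interaction potential while keeping its Fourier coefficients non-negative, and we use the same idea. (A Fej\'er approximation of the kernel is used for a one-dimensional model in \cite{AEIZ}.) Their passage to the limit follows \cite{CEMR} and again takes place in Orlicz spaces.

Our simplification comes from the constraint
$$\int_0^1\partial_1\rho^\pm\,dx_1=L\qquad\text{for a.e. }x_2 .$$
To integrate $u$ against such a density, it is enough to bound $\sup_{x_1}|u|$ in $L^2(dx_2)$, and this is a one-dimensional calculation. The same calculation shows that the frequencies $|k|\ge N$ of $u$ contribute $O(N^{-1/2})$ to the bilinear term. This one estimate (Proposition \ref{key}) defines the product, gives equicontinuity in time, and reduces the passage to the limit to finitely many Fourier modes. No strong compactness theorem for the velocity is needed. We also work only with the densities until the last step, where $\rho^\pm$ is \emph{defined} as a time integral of the flux. The approximate problems therefore need no $L^2$ estimate.

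The constraint itself is well known. It is used in \cite[Lemma 5.2]{CEMR} to bound the oscillation of $\rho^\pm$ in $x_1$. Li, Miao and Xue \cite{LMX} propagate the corresponding $L^\infty_{x_2}L^1_{x_1}$ norm, and they too solve for the densities before recovering $\rho^\pm$. To our knowledge, it has not been used before to replace the Orlicz space argument. The construction by characteristics in Section \ref{sec:trunc} is the classical one for mean-field equations with smooth kernels; see Dobrushin \cite{Dob}.

Our argument relies on the confinement to slip lines, so it does not cover the isotropic models also treated in \cite{GMPS}. It says nothing about uniqueness. For local or long-time well-posedness with regular data, see El Hajj \cite{EH}, Li, Miao and Xue \cite{LMX}, and Wan and Chen \cite{WC}.

\subsection{Notation}

\begin{enumerate}
\item $\A$ is the set of non-negative $\mu\in L^1(\T^2)$ such that $\int_\T\mu(x_1,x_2)\,dx_1=L$ for a.e.\ $x_2$. It is convex and closed in $L^1(\T^2)$.
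\item $\theta_0^\pm=\partial_1\rho_0^\pm$. Since $\theta_0^\pm-L$ is the $x_1$-derivative of a periodic function, (H1)--(H4) give $\theta_0^\pm\in\A$. By \eqref{elem}, $0<M<\infty$.
\item $\|g\|_{2,p}$ is the $L^2(\T)$ norm of $x_2\mapsto\|g(\cdot,x_2)\|_{L^p(\T)}$. In particular,
\begin{equation}\label{mixed}
\|g\mu\|_{L^1}\le\|g\mu\|_{2,1}\le L\|g\|_{2,\infty}\qquad\text{for }\mu\in\A .
\end{equation}
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec:bil} contains the estimate of the bilinear term. In Section \ref{sec:trunc} we solve a system with truncated velocity and derive its uniform estimates. In Section \ref{sec:limit} we remove the truncation and prove Theorem \ref{main} and Proposition \ref{extra}. Only textbook results are used without proof.

\section{Concerning the bilinear term}\label{sec:bil}

We first express the velocity in terms of the densities. Put $m(0)=\kappa(0)=0$ and
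$$m(k)=\frac{k_1^2k_2^2}{|k|^4},\qquad\kappa(k)=\frac{k_1k_2^2}{2\pi i|k|^4}\qquad(k\ne0).$$
Thus $m$ is the symbol of $R_1^2R_2^2$, and
\begin{equation}\label{symb}
2\pi ik_1\kappa(k)=m(k),\quad4\pi^2|k|^2|\kappa(k)|^2\le m(k),\quad\kappa(0,k_2)=0,\quad\kappa(-k)=\overline{\kappa(k)} .
\end{equation}
For a real $f\in L^1(\T^2)$ and $n\in\{1,2,\dots,\infty\}$, set
$$D_n(f)=\sum_{|k|<n}m(k)|c_k(f)|^2,\qquad U_nf=\sum_{|k|<n}\kappa(k)c_k(f)e^{2\pi ik\cdot x}.$$
If $D_n(f)<\infty$, then by \eqref{symb} the second sum converges in $W^{1,2}(\T^2)$ to a real function. Note that $U_1f=0$. For finite $n$ we have $U_nf=K_n*f$, where $K_n(x)=\sum_{|k|<n}\kappa(k)e^{2\pi ik\cdot x}$ is a real trigonometric polynomial, and
\begin{equation}\label{pos}
\int_{\T^2}f\,\partial_1U_nf=D_n(f).
\end{equation}

\noindent The next lemma is the classical one-dimensional Agmon inequality, applied on each slip line.

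\begin{lem}\label{line}{\bf (Estimate along the slip lines)}
Let $N\ge1$, and let $g\in W^{1,2}(\T^2)$ be real, with $c_k(g)=0$ whenever $k_1=0$ or $|k|<N$. Then $\|g\|_{2,\infty}\le N^{-1/2}\|\nabla g\|_{L^2}$.
\end{lem}

\begin{proof}
For a.e.\ $x_2$, the function $g(\cdot,x_2)$ belongs to $W^{1,2}(\T)$ and has mean zero, so it vanishes at some point. Integrating $\partial_1(g^2)$ from that point gives
$$\sup_{x_1}g^2\le2\int_\T|g|\,|\partial_1g|\,dx_1 .$$
Hence $\|g\|_{2,\infty}^2\le2\|g\|_{L^2}\|\nabla g\|_{L^2}$. By Parseval's identity, $\|g\|_{L^2}\le(2\pi N)^{-1}\|\nabla g\|_{L^2}$.
\end{proof}

\begin{pro}\label{key}{\bf (Estimate of the bilinear term)}
Let $1\le N\le n\le\infty$ with $N$ finite. Let $f\in L^1(\T^2)$ be real with $D_n(f)<\infty$, and let $\mu\in\A$. Then $g=U_nf-U_Nf$ satisfies
$$\|\nabla g\|_{L^2}^2\le D_n(f),\qquad\|g\mu\|_{2,1}\le L\|g\|_{2,\infty}\le L\sqrt{D_n(f)/N}.$$
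For $N=1$, these are bounds on $g=U_nf$ itself.
\end{pro}

\begin{proof}
We have $c_k(g)=\kappa(k)c_k(f)$ for $N\le|k|<n$, and $c_k(g)=0$ otherwise. The first bound follows from \eqref{symb}. The others follow from \eqref{mixed} and Lemma \ref{line}.
\end{proof}

\section{Global solutions of a truncated system}\label{sec:trunc}

Fix a finite $n\ge1$. We differentiate \eqref{P} in $x_1$ and truncate the velocity, which leads to
$$\partial_t\theta_n^\pm\pm\partial_1(u_n\theta_n^\pm)=0,\qquad u_n=U_n\theta_n,\qquad\theta_n=\theta_n^+-\theta_n^- .$$
The initial data $\theta_0^\pm$ are left unchanged.

\begin{pro}\label{trunc}{\bf (Existence and entropy identity)}
There exist $\theta_n^\pm(t)\in\A$, $t\ge0$, such that $u_n=U_n\theta_n$ is continuous and, for all $t\ge0$ and $\varphi\in C^\infty(\T^2)$,
\begin{gather}
\int_{\T^2}\varphi\,\theta_n^\pm(t)=\int_{\T^2}\varphi\,\theta_0^\pm\pm\int_0^t\!\!\int_{\T^2}u_n\theta_n^\pm\,\partial_1\varphi,\label{weak}\\
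\sum_\pm S(\theta_n^\pm(t))+\int_0^tD_n(\theta_n(s))\,ds=\sum_\pm S(\theta_0^\pm).\label{ent}
\end{gather}
\end{pro}

\begin{proof}
\underline{\bf Step 1 (characteristics)}: The unknowns are the horizontal displacements $\xi=(\xi^+,\xi^-)$, in the Banach space $E=C(\T^2;\R)^2$ with norm $\max_\pm\|\xi^\pm\|_\infty$. Define
$$v_\xi(x)=\sum_\pm\pm\int_{\T^2}K_n\big(x-a-\xi^\pm(a)\vec b\big)\,\theta_0^\pm(a)\,da,\qquad F^\pm(\xi)(a)=\pm v_\xi\big(a+\xi^\pm(a)\vec b\big).$$
Since $\theta_0^\pm$ have mass $L$, the map $F=(F^+,F^-):E\to E$ is globally Lipschitz, with constant $4L\|\partial_1K_n\|_\infty$. By the Cauchy--Lipschitz theorem in Banach spaces \cite[Theorem 7.3]{Br}, the problem $\dot\xi=F(\xi)$, $\xi(0)=0$, has a solution $\xi\in C^1([0,\infty);E)$.

Set $u_n(\cdot,t)=v_{\xi(t)}$ and $X_t^\pm(a)=a+\xi^\pm(a,t)\vec b$. Then $u_n$ is a trigonometric polynomial in $x$ whose coefficients are continuous in $t$, and $X_t^\pm$ is the flow of the vector field $\pm u_n\vec b$. So $X_t^\pm$ is a diffeomorphism of $\T^2$, and by Liouville's formula its Jacobian $J_t^\pm$ satisfies
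\begin{equation}\label{jac}
\ln J_t^\pm(a)=\pm\int_0^t\partial_1u_n(X_s^\pm(a),s)\,ds .
\end{equation}

\noindent\underline{\bf Step 2 (densities)}: Define $\theta_n^\pm\ge0$ by $\theta_n^\pm(X_t^\pm(a),t)=\theta_0^\pm(a)/J_t^\pm(a)$. A change of variables gives, for every bounded Borel function $\varphi$,
\begin{equation}\label{push}
\int_{\T^2}\varphi\,\theta_n^\pm(t)=\int_{\T^2}\varphi(X_t^\pm(a))\,\theta_0^\pm(a)\,da .
\end{equation}
The flow does not change $x_2$, so the choice $\varphi=\varphi(x_2)$ shows that $\theta_n^\pm(t)\in\A$. The choice $\varphi=K_n(x-\cdot)$ shows that $u_n=U_n\theta_n$. For smooth $\varphi$, differentiating \eqref{push} in $t$ gives \eqref{weak}.

\medskip
\noindent\underline{\bf Step 3 (entropy)}: By the same change of variables, and then by \eqref{jac} and \eqref{push},
$$S(\theta_n^\pm(t))=\int_{\T^2}\theta_0^\pm\ln\frac{\theta_0^\pm}{J_t^\pm}=S(\theta_0^\pm)\mp\int_0^t\!\!\int_{\T^2}\theta_n^\pm\,\partial_1u_n .$$
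All terms are finite, because $\ln J_t^\pm$ is bounded. Adding the two identities and using \eqref{pos} gives \eqref{ent}.
\end{proof}

\noindent We record the estimates that are uniform in $n$. Since $S\ge-1/e$, identity \eqref{ent} implies
\begin{equation}\label{unif}
S(\theta_n^\pm(t))\le M,\qquad\int_0^\infty D_n(\theta_n(t))\,dt\le M .
\end{equation}
Proposition \ref{key} and the Cauchy--Schwarz inequality then give, for $1\le N\le n$ and $0\le s\le t$,
\begin{equation}\label{flux}
\int_s^t\big\|(U_n\theta_n-U_N\theta_n)\,\theta_n^\pm\big\|_{2,1}\,d\tau\le L\sqrt{\frac{M(t-s)}{N}} .
\end{equation}

\section{Existence of solutions for the system \eqref{P}-\eqref{IC}}\label{sec:limit}

\subsection{Preliminary result}

We use two standard facts. A bounded, uniformly integrable sequence in $L^1(\T^2)$ has a weakly convergent subsequence (Dunford--Pettis, \cite[Theorem 4.30]{Br}). A closed convex subset of a Banach space is weakly closed \cite[Theorem 3.7]{Br}.

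\begin{lem}\label{wc}{\bf (Weak limits of densities)}
Let $\mu_n\in\A$ with $S(\mu_n)\le M$, and suppose that $c_k(\mu_n)$ converges for every $k$. Then $\mu_n$ converges weakly in $L^1(\T^2)$ to some $\mu\in\A$, and $S(\mu)\le\liminf S(\mu_n)$.
\end{lem}

\begin{proof}
For $r>1$ we have $\int_{\{\mu_n>r\}}\mu_n\le(M+1)/\ln r$, so the sequence is uniformly integrable. All weak limits of subsequences have the same Fourier coefficients, so the whole sequence converges weakly. Each set $\{\mu\in\A:S(\mu)\le c\}$ is convex, and it is closed in $L^1$ by Fatou's lemma. Hence it is weakly closed, which gives the remaining claims.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\underline{\bf Step 1 (limit densities)}: We have $|c_k(\theta_n^\pm(t))|\le L$. By \eqref{weak} and by \eqref{flux} with $N=1$,
$$|c_k(\theta_n^\pm(t))-c_k(\theta_n^\pm(s))|\le2\pi|k_1|L\sqrt{M|t-s|}.$$
By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence, still indexed by $n$, along which every $c_k(\theta_n^\pm(\cdot))$ converges locally uniformly on $[0,\infty)$. Lemma \ref{wc} then gives, for \emph{every} $t\ge0$,
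$$\theta_n^\pm(t)\rightharpoonup\theta^\pm(t)\in\A\qquad\text{weakly in }L^1(\T^2).$$
The Fourier coefficients of $\theta^\pm(t)$ are continuous in $t$. So $t\mapsto\theta^\pm(t)\in L^1(\T^2)$ is measurable, as the pointwise limit of its Fej\'er means.

Let $\theta=\theta^+-\theta^-$. We pass to the limit in \eqref{ent}, using Lemma \ref{wc} for the first term and Fatou's lemma on $(0,t)\times\Z^2$ for the second:
\begin{equation}\label{entlim}
\sum_\pm S(\theta^\pm(t))+\int_0^tD_\infty(\theta(s))\,ds\le\sum_\pm S(\theta_0^\pm).
\end{equation}
With the convention $\theta_\infty^\pm=\theta^\pm$, it follows that \eqref{unif} and \eqref{flux} also hold for $n=\infty$. In particular, $u:=U_\infty\theta$ is defined for a.e.\ $t$ and has mean zero. By Proposition \ref{key},
\begin{equation}\label{ubound}
\int_0^\infty\|\nabla u\|_{L^2}^2\,dt\le M,\qquad\int_0^\infty\|u\theta^\pm\|_{2,1}^2\,dt\le L^2M .
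\end{equation}

\noindent\underline{\bf Step 2 (limit of the bilinear term)}: Fix $t>0$, $\psi\in C^\infty(\T^2)$ and a sign $\pm$. For $1\le N\le n\le\infty$, put
$$I_{n,N}=\int_0^t\!\!\int_{\T^2}\psi\,(U_N\theta_n)\,\theta_n^\pm .$$
We must show that $I_{n,n}\to I_{\infty,\infty}$. Let $N$ be finite. By \eqref{flux},
$$|I_{n,n}-I_{n,N}|\le L\|\psi\|_\infty\sqrt{Mt/N}\qquad\text{for }N\le n\le\infty .$$
On the other hand,
$$I_{n,N}=\sum_{|k|<N}\kappa(k)\int_0^tc_k(\theta_n(s))\,c_{-k}(\psi\theta_n^\pm(s))\,ds .$$
This is a finite sum. The integrands are uniformly bounded and converge for every $s$ by Step 1, so $I_{n,N}\to I_{\infty,N}$. Therefore
$$\limsup_{n\to\infty}|I_{n,n}-I_{\infty,\infty}|\le2L\|\psi\|_\infty\sqrt{Mt/N},$$
and $N$ is arbitrary. Taking $\psi=\partial_1\varphi$, we can now pass to the limit in \eqref{weak}:
\begin{equation}\label{weaklim}
\theta^\pm(t)=\theta_0^\pm\mp\partial_1\int_0^tu\theta^\pm\,ds\qquad\text{in }\D'(\T^2),\text{ for every }t\ge0 .
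\end{equation}

\noindent\underline{\bf Step 3 (conclusion)}: Define
$$\rho^\pm(t)=\rho_0^\pm\mp\int_0^tu\theta^\pm\,ds .$$
The integral is a periodic function, so (H1), (H2) and \eqref{IC} hold, and $\partial_t\rho^\pm=\mp u\theta^\pm$. By \eqref{weaklim}, $\partial_1\rho^\pm(t)=\theta^\pm(t)$, which gives (H3). By \eqref{elem} and \eqref{unif},
$$\int_{\T^2}\theta^\pm(t)\ln(e+\theta^\pm(t))\le M+e .$$
Since $M+e\ge1$, the value $\lambda=M+e$ is admissible in the definition of $\|\theta^\pm(t)\|_{L\log L}$. This gives (H4) with the stated bound.

Next let $0\le s\le t$, $z=\rho^\pm(t)-\rho^\pm(s)$ and $\delta=L\sqrt{M(t-s)}$. By Minkowski's inequality and \eqref{ubound}, $\|z\|_{2,1}\le\delta$. Since $\partial_1z=\theta^\pm(t)-\theta^\pm(s)$, we have $\int_\T|\partial_1z|\,dx_1\le2L$ for a.e.\ $x_2$. Hence $\sup_{x_1}|z|\le\int_\T|z|\,dx_1+2L$ for a.e.\ $x_2$, and
\begin{equation}\label{cont}
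\|\rho^\pm(t)-\rho^\pm(s)\|_{L^2(\T^2)}^2\le\|z\|_{2,1}\|z\|_{2,\infty}\le\delta(\delta+2L).
\end{equation}
Thus $\rho^\pm\in C([0,\infty);L^2_{loc}(\R^2))$.

Finally, $\rho=\rho^+-\rho^-$ is periodic and $\partial_1\rho=\theta$. By \eqref{symb},
\begin{equation}\label{ident}
c_k(u)=\kappa(k)c_k(\theta)=2\pi ik_1\kappa(k)c_k(\rho)=m(k)c_k(\rho),
\end{equation}
that is, $u=R_1^2R_2^2\rho$. So $\rho^\pm$ solves \eqref{P}. Properties (P1) and (P2) follow from \eqref{ubound} and the fact that $u$ has mean zero. \hfill$\Box$

\subsection{Proof of Proposition \ref{extra}}

Inequality \eqref{entropy} is \eqref{entlim}, because $D_\infty(\theta)=\|R_1R_2\theta\|_{L^2}^2$. The first three bounds in \eqref{bounds} follow from \eqref{cont} and \eqref{ubound}. For the rest we use
$$\partial_t\rho=-u(\theta^++\theta^-),\qquad\|\partial_t\rho\|_{2,1}\le2L\sqrt{D_\infty(\theta)} .$$

Let $\psi\in C^\infty(\T^2)$ be real. Lemma \ref{line} applies to $R_1^2R_2^2\psi$ with $N=1$, and $0\le m\le1$. Hence, for a.e.\ $t$,
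$$\Big|\int_{\T^2}(R_1^2R_2^2\psi)\,\partial_t\rho\Big|\le\|R_1^2R_2^2\psi\|_{2,\infty}\|\partial_t\rho\|_{2,1}\le2L\sqrt{D_\infty(\theta)}\,\|\nabla\psi\|_{L^2}.$$
With \eqref{unif}, this gives the last bound in \eqref{bounds}.

For the energy, let $\mathcal E_N(t)=\frac12\sum_{|k|<N}m(k)|c_k(\rho(t))|^2$. Each $c_k(\rho(\cdot))$ is locally absolutely continuous, so \eqref{ident} gives
$$\mathcal E_N(t)-\mathcal E_N(0)=\int_0^t\!\!\int_{\T^2}(U_N\theta)\,\partial_t\rho .$$
By Proposition \ref{key},
$$\int_0^t\!\!\int_{\T^2}|u-U_N\theta|\,|\partial_t\rho|\le\int_0^t\|u-U_N\theta\|_{2,\infty}\|\partial_t\rho\|_{2,1}\,ds\le\frac{2LM}{\sqrt N}.$$
The case $N=1$ shows that $u\,\partial_t\rho$ is integrable. Letting $N\to\infty$ yields \eqref{energy}. \hfill$\Box$

\end{document}
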